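\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}

\def\bP{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\G{{\mathcal G}}
\def\D{{\mathcal D}}
\def\cC{{\mathcal C}}
\def\AS{{\mathfrak S}}
\def\CS{{\mathfrak C}}
\def\X{{\mathfrak X}}
\def\Sp{\mathrm{Sp}}
\def\HH{\mathrm{H}}
\def\CH{\mathrm{CH}}
\def\rX{\mathrm{X}}
\def\x{\mathrm{x}}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\om{\varpi}
\def\Om{\Omega}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Reflections and Arakelov theory]
{Reflections and Arakelov theory of symplectic flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

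\begin{abstract}
Let $\X=\Sp_{2n}/B$ be the symplectic flag scheme over $\Z$. We give a
short proof of Tamvakis's arithmetic Schubert calculus on $\X$ and of
his theorem that the arithmetic Chern numbers of $\X$ are rational.
A computation on $\bP^1$-bundles and a comparison of two signs yield a
closed formula for these numbers, and the formula then determines the
ring structure. Only first Chern classes of hermitian line bundles are
needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent
Let $\X=\Sp_{2n}/B$ be the scheme of complete isotropic flags in
$\Z^{2n}$. Its Chow ring is a quotient $\Z[\x_1,\ldots,\x_n]/I_n$, and
the invariant metrics on the tautological line bundles lift each
$\x_i$ to a class $\wh{x}_i$ in the arithmetic Chow ring
$\wh{\CH}(\X)$ of Gillet and Soul\'e \cite{GS}. The relations do not
lift: when $h\in I_n$, the element $h(\wh{x}_1,\ldots,\wh{x}_n)$ is the
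class of a differential form, which need not be closed. To multiply in
$\wh{\CH}(\X)$ one has to find these forms.

This problem was solved by Maillot \cite{Ma} for Grassmannians, and by
Tamvakis for flag varieties of type A \cite{T2} and then of type C
\cite{T3}. The main result of the last paper \cite[Theorem 3]{T3} is an
{\em arithmetic Schubert calculus}, a rule for multiplying lifts of the
Schubert classes, with correction terms given by invariant forms. It
is accompanied by the theorem that all arithmetic Chern numbers in the
$\wh{x}_i$ are rational \cite[Theorem 2]{T3}. The rule is formal once
the correction terms are known, and the work lies in computing them.
For this, \cite{T3} uses arithmetic Chern classes of bundles of higher
rank, the Bott-Chern forms of the Lagrangian exact sequence \cite{T1},
the theory of Bott-Chern forms of hermitian filtrations and its
rationality theorem \cite{T2}, and the curvature matrices of Griffiths
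and Schmid \cite{GrS}.

There is a second approach to the numbers, due to Kaiser and K\"ohler
\cite[Theorem 8.1]{KK}. They found a cohomological formula for the
heights of all generalized flag varieties, from which rationality
follows by polarization. Its proof combines the Jantzen sum formula
with the asymptotics of covolumes of lattices of sections, and the
latter depend on the Bismut-Vasserot estimate for analytic torsion.

We prove both theorems of \cite{T3} without any of these tools, by
computing the numbers first and the forms afterwards. The idea is
easily stated. Let $D(f)$ be the arithmetic degree of
$f(\wh{x}_1,\ldots,\wh{x}_n)$, where $f$ is a rational homogeneous
polynomial of degree $n^2+1$. Each simple reflection $s$ exhibits $\X$
as a $\bP^1$-bundle, and integration over its fibers shows that
$D(f)+D(sf)$ is rational. Modulo $\Q$, the functional $D$ therefore
transforms by the sign character of the Weyl group. But the element
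$-1$ of this group has sign $(-1)^n$ and multiplies $f$ by
$(-1)^{n+1}$. Hence $D(f)$ is rational. Keeping track of the rational
terms gives $D(f)$ as a sum over the positive roots (Theorem
\ref{numbers}). By Poincar\'e duality, these numbers and the curvature
determine the correction terms, and we obtain the arithmetic Schubert
calculus (Theorem \ref{calculus}).

The contribution of this note is the sign argument and the reversed
order of deduction. The existence of a cohomological formula for $D$
is due to Kaiser and K\"ohler. The use of one $\bP^1$-bundle for each
simple root goes back to \cite{BGG, Dem}. Our computation on
$\bP^1$-bundles is also known in substance, from Deligne's formula for
the second Bott-Chern class \cite[10.1]{Del} and Mourougane's work on
projective bundles \cite{Mo}. We prove it directly, borrowing Elkik's
idea \cite{E} of replacing higher Chern classes by direct images of
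powers of a first Chern class. The polynomial basis in \S \ref{ssp} and
the argument given there are those of \cite{T3}; they are included so
that no result of that paper has to be assumed.

The standard facts we use are stated in \S \ref{prelims}, and the
Schubert polynomials are treated in \S \ref{ssp}. Section \ref{hdg}
evaluates the required integrals over the two-sphere. The two theorems
are proved in \S \ref{ait}, which ends with the example of $\Sp_4/B$.

\section{Preliminary definitions}
\label{prelims}

\subsection{Arithmetic Chow rings}
\label{acr}
Let $M$ be a smooth projective scheme over $\Z$. We write
$\wt{A}(M_\R)$ for the sum over $p$ of the spaces of real
$(p,p)$-forms on $M(\C)$ on which complex conjugation of $M(\C)$ acts
by $(-1)^p$, taken modulo
$\mathrm{Im}\,\partial+\mathrm{Im}\,\dbar$. The ring $\wh{\CH}(M)$ of
\cite{GS} consists of classes of pairs $(Z,g)$, with $Z$ a cycle and
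$g$ a Green current for $Z$. The maps $\zeta(Z,g)=Z$ and
$\omega(Z,g)=dd^cg+\delta_Z$, where
$dd^c=\frac{i}{2\pi}\partial\dbar$, are ring homomorphisms to $\CH(M)$
and to the closed forms. The map $a(\eta)=(0,\eta)$ satisfies
\begin{equation}
\label{module}
y\cdot a(\eta)=a(\omega(y)\wedge\eta), \qquad
\omega(a(\eta))=dd^c\eta,
\end{equation}
and $\wh{\deg}\,a(\eta)=\frac12\int_{M(\C)}\eta$ in top degree. Direct
images under smooth projective maps act on currents by fiber
integration. They obey the projection formula and commute with smooth
base change.

A hermitian line bundle $\ov{L}$ with a nonzero rational section $s$
has first Chern class
$\wh{c}_1(\ov{L})=(\mathrm{div}\,s,-\log\|s\|^2)$, and Chern form
$c_1(\ov{L})=\omega(\wh{c}_1(\ov{L}))$. If $\mathrm{div}\,s$ is a prime
divisor on which a second hermitian line bundle $\ov{L}{}'$ is
isometrically trivial, the definition of the product gives
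\begin{equation}
\label{star}
\wh{c}_1(\ov{L})\,\wh{c}_1(\ov{L}{}')=
\bigl(0,\,-\log\|s\|^2\,c_1(\ov{L}{}')\bigr).
\end{equation}

\subsection{The symplectic flag scheme}
\label{flags}
Give $\Z^{2n}$ the skew diagonal symplectic form and $\C^{2n}$ the
standard hermitian metric, and let
$\Sp(2n)=\Sp_{2n}(\C)\cap \mathrm{U}(2n)$. The scheme $\X$ is smooth and
projective over $\Z$, of relative dimension $N=n^2$. It carries a
tautological flag $0=E_0\subset E_1\subset\cdots\subset E_{2n}$ with
$E_{n+i}=E_{n-i}^\perp$. All subquotients receive the induced metrics,
which are $\Sp(2n)$-invariant. For $1\leq i\leq n$ put
\[
L_i=E_{n+1-i}/E_{n-i},\qquad \wh{x}_i=-\wh{c}_1(\ov{L}_i),\qquad
x_i=-c_1(\ov{L}_i).
\]
For a polynomial $f$ in $\rX_n=(\x_1,\ldots,\x_n)$, we write
$f(\wh{x})$ and $f(x)$ for its values on the classes $\wh{x}_i$ and on
the forms $x_i$, and we set $\int f=\int_{\X(\C)}f(x)$.

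The Weyl group $W_n$ acts on $\rX_n$ by signed permutations. The
positive roots are the linear forms $2\x_i$ and $\x_j\pm\x_i$ for
$j>i$. The simple roots are $\be_0=2\x_1$ and $\be_i=\x_{i+1}-\x_i$
for $1\leq i<n$, with reflections $s_0,\ldots,s_{n-1}$. Let $I_n$ be
the ideal generated by the elementary symmetric polynomials
$e_r(\rX_n^2)=e_r(\x_1^2,\ldots,\x_n^2)$ for $1\leq r\leq n$. Borel's
presentation \cite{Bo} and the Bruhat decomposition give
\begin{equation}
\label{borel}
\Z[\rX_n]/I_n\cong\CH(\X)\cong\HH^*(\X(\C),\Z),\qquad
\x_i\mapsto -c_1(L_i),
\end{equation}
and the Schubert classes $\sigma_w$ for $w\in W_n$, of codimension
$\ell(w)$, are a $\Z$-basis of this ring. In particular,
$\int f\in\Q$ for $f\in\Q[\rX_n]$. As for any smooth projective
cellular scheme over $\Z$, the sequence
\begin{equation}
\label{exact}
0\longrightarrow\wt{A}(\X_\R)\stackrel{a}{\longrightarrow}\wh{\CH}(\X)
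\stackrel{\zeta}{\longrightarrow}\CH(\X)\longrightarrow 0
\end{equation}
is exact; see \cite[3.3.5]{GS} and \cite{KM}.

\section{Symplectic Schubert polynomials}
\label{ssp}

Let $\G_n$ be the set of partitions with all parts at most $n$, and
$\D_n$ the subset of those whose nonzero parts are distinct. Write
$e_k=e_k(\rX_n)$. For a partition $\la$, padded with a zero if
necessary so as to have an even number of parts, put
\[
\wt{Q}_\la=\mathrm{Pfaffian}\Bigl(e_{\la_i}e_{\la_j}
+2\sum_{k=1}^{\la_j}(-1)^ke_{\la_i+k}e_{\la_j-k}\Bigr)_{i<j}.
\]
This is zero if $\la_1>n$. Pragacz and Ratajski \cite[\S 4]{PR} showed
that the $\wt{Q}_\la$ with $\la\in\G_n$ are a $\Z$-basis of
$\Z[\rX_n]^{S_n}$, and that
$\wt{Q}_{\la\cup(r,r)}=e_r(\rX_n^2)\wt{Q}_\la$. The Schubert
polynomials $\AS_\om$ of Lascoux and Sch\"utzenberger, for
$\om\in S_n$, are a basis of $\Z[\rX_n]$ over $\Z[\rX_n]^{S_n}$
\cite{M}. Thus the products $\CS_{\la,\om}=\wt{Q}_\la\,\AS_\om(-\rX_n)$
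with $\la\in\G_n$ and $\om\in S_n$ are a $\Z$-basis of $\Z[\rX_n]$, and
\begin{equation}
\label{factor}
\CS_{\la\cup(r,r),\om}=e_r(\rX_n^2)\,\CS_{\la,\om}.
\end{equation}

The type C polynomial of Billey and Haiman \cite{BH} indexed by
$w\in W_n$ has an expansion
$\cC_w=\sum e^w_{\la,\om}Q_\la(Y)\AS_\om(Z)$ with integer coefficients,
over strict $\la$ and $\om\in S_n$. Here $Q_\la$ is the above Pfaffian
with $e_k$ replaced by $q_k$, where
$\sum q_kt^k=\exp(2\sum_{k\ \mathrm{odd}}p_k(Y)t^k/k)$ and the $p_k$
are power sums. According to \cite[\S 2]{BH}, the substitution
$p_k(Y)\mapsto p_k(\rX_n)/2$, $z_i\mapsto-\x_i$ takes $\cC_w$ to a
representative of $\sigma_w$. The {\em symplectic Schubert polynomial}
of \cite{T3} is
\[
\CS_w=\sum_{\la\in\D_n,\ \om\in S_n}e^w_{\la,\om}\,\CS_{\la,\om}.
\]

\begin{thm}
\label{basis}
The $\CS_{\la,\om}$ with $\la\in\G_n\ssm\D_n$ are a $\Z$-basis of
$I_n$. The polynomial $\CS_w$ represents $\sigma_w$, and is the only
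integer combination of the $\CS_{\la,\om}$ with $\la\in\D_n$ to do so.
\end{thm}
\begin{proof}
The first assertion follows from (\ref{factor}), and implies the
uniqueness. Since the even power sums lie in $I_n$, the substitution
above sends $\sum q_kt^k$ to $\prod(1+\x_it)$ modulo $I_n\otimes\Q$.
It therefore sends $\cC_w$ to $\CS_w$ modulo $I_n\otimes\Q$, which
suffices because (\ref{borel}) is torsion free.
\end{proof}

Consequently, for $u,v\in W_n$ there are unique integers $c_{uv}^w$
and $c_{uv}^{\la\om}$ with
\begin{equation}
\label{struct}
\CS_u\,\CS_v=\sum_{w\in W_n}c_{uv}^w\,\CS_w+
\sum_{\la\in\G_n\ssm\D_n,\ \om\in S_n}c_{uv}^{\la\om}\,\CS_{\la,\om},
\end{equation}
and $\sigma_u\sigma_v=\sum c_{uv}^w\sigma_w$.

\section{Hermitian differential geometry}
\label{hdg}

Let $\ov{V}$ be a hermitian holomorphic vector bundle of rank two on a
complex manifold $M$, and let $\pi:P\to M$ be its bundle of lines. Give
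the tautological sequence $0\to S\to\pi^*V\to Q\to0$ the induced
metrics, so that $\ov{S}\otimes\ov{Q}\cong\pi^*\det\ov{V}$, and put
$\al=c_1(\ov{Q})-c_1(\ov{S})$.

Fix $y\in M$, and trivialize $V$ by a holomorphic frame which is
orthonormal to first order at $y$. Let $\Theta$ be $\frac{i}{2\pi}$
times the curvature of $\ov{V}$ at $y$. At the point of $\pi^{-1}(y)$
spanned by a unit vector $e$, one has the standard formula
$c_1(\ov{S})=\langle\Theta e,e\rangle-\Om$, where $\Om$ is the
Fubini-Study form pulled back from $\bP^1$ (see e.g.\
\cite[\S 2]{Mo}). Hence, if $\Pi$ is the orthogonal projection onto
$\C e$,
\begin{equation}
\label{curv}
\al=\mu+2\,\Om,\qquad \mu=\Tr\bigl((1-2\Pi)\Theta\bigr),\qquad \Om^2=0.
\end{equation}
These equations show that $\mu$ and $\Om$ are globally defined forms
on $P$.

The coordinates $u=(u_1,u_2,u_3)$ of $1-2\Pi$ in the basis of Pauli
matrices identify $\pi^{-1}(y)$ with the unit sphere in $\R^3$. The
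form $\Om$ restricts to the area form of total mass one, and
\[
\mu=u_1\kappa_1+u_2\kappa_2+u_3\kappa_3
\]
for certain $2$-forms $\kappa_j$ on $M$ at $y$. On $P\times_MP$, we mark
pullbacks from the first and second factors by one and two primes,
write $\rho$ for the first projection, and set
\[
t=1-|\langle e',e''\rangle|^2=(1-u'\cdot u'')/2.
\]

\begin{lemma}
\label{sphere}
Let $\delta=\frac12\pi_*(\al^3)$. For every $j\geq0$ we have
\begin{equation}
\label{moments}
\pi_*(\Om\,\al^{2j})=\frac{\delta^j}{2j+1},\qquad
\pi_*(\al^{2j+1})=2\,\delta^j.
\end{equation}
Moreover,
\begin{equation}
\label{logint}
\rho_*\bigl(\log t\cdot(\al''-\al')\,\al''\bigr)=4\,\Om.
\end{equation}
\end{lemma}
\begin{proof}
By Archimedes' theorem, the projection of the unit sphere to any axis
is uniformly distributed on $[-1,1]$. So for $\kappa\in\R^3$ the mean
of $(u\cdot\kappa)^{2j}$ is $(\kappa\cdot\kappa)^j/(2j+1)$. This is a
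polynomial identity in $\kappa$, and hence holds for the commuting
forms $\kappa_1,\kappa_2,\kappa_3$. By (\ref{curv}),
\[
\Om\,\al^{2j}=\Om\,\mu^{2j},\qquad
\al^{2j+1}=\mu^{2j+1}+2(2j+1)\,\Om\,\mu^{2j},
\]
and only terms containing $\Om$ survive fiber integration. This proves
(\ref{moments}) with $\kappa\cdot\kappa$ in place of $\delta$, and the
case $j=1$ shows that $\kappa\cdot\kappa=\delta$.

In (\ref{logint}) the surviving terms are
$\log t\cdot(4\mu''-2\al')\,\Om''$. For fixed $u'$, the function $t$ is
uniformly distributed on $[0,1]$, and the mean of $u''$ on a level
circle of $t$ is $(1-2t)u'$. The fiber integral is therefore
\[
\int_0^1\bigl(4(1-2t)\mu-2\al\bigr)\log t\,dt=-2\mu+2\al=4\,\Om.
\qedhere
\]
\end{proof}

\section{Arithmetic intersection theory on $\Sp_{2n}/B$}
\label{ait}

\subsection{Bundles of projective lines}
\label{rankone}
Let $M$ now be a connected smooth projective scheme over $\Z$ of
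relative dimension $N-1$, and let $\ov{V}$ be a hermitian vector bundle
of rank two on $M$. We keep the notation of \S \ref{hdg}, and put
\[
\wh{\al}=\wh{c}_1(\ov{Q})-\wh{c}_1(\ov{S}),\qquad
\nu_k=1+\frac13+\cdots+\frac1{2k-1}.
\]

\begin{prop}
\label{p1}
For $k\geq1$ and $b\in\wh{\CH}{}^{N+1-2k}(M)\otimes\Q$, we have
\[
\wh{\deg}\,(\wh{\al}^{2k}\,\pi^*b)=
\nu_k\int_{P(\C)}\al^{2k-1}\wedge\pi^*\omega(b).
\]
For $k=0$ the left hand side is zero.
\end{prop}
\begin{proof}
We have $\pi_*1=0$ and $\pi_*\wh{\al}=2$. The case $k=0$ thus follows
from the projection formula.

On $P\times_MP$, the composite $S'\to V\to Q''$ is a section of
$\mathrm{Hom}(S',Q'')$ whose divisor is the diagonal and whose squared
norm is $t$. Since
$\ov{S}{}'\otimes\ov{Q}{}'\cong\ov{S}{}''\otimes\ov{Q}{}''$, twice the
arithmetic first Chern class of this line bundle is
$\wh{\al}'+\wh{\al}''$. The line bundle defining
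$\wh{\al}'-\wh{\al}''$ is isometrically trivial on the diagonal, so
(\ref{star}) gives
\[
(\wh{\al}')^2-(\wh{\al}'')^2=\bigl(0,\,2\log t\cdot(\al''-\al')\bigr).
\]
Multiply by $\frac12\wh{\al}''$ and apply $\rho_*$. By
(\ref{logint}), the result is
\begin{equation}
\label{square}
\wh{\al}^2-\pi^*\wh{\delta}=4\,a(\Om),\qquad\text{where}\quad
\wh{\delta}=\tfrac12\pi_*(\wh{\al}^3).
\end{equation}
As $\omega(\wh{\delta})=\delta$, it follows from (\ref{module}) that
\[
\wh{\al}^{2k}-\pi^*\wh{\delta}^{\,k}=
4\sum_{j=0}^{k-1}a\bigl(\Om\,\al^{2j}\,\pi^*\delta^{k-1-j}\bigr).
\]
Now multiply by $\pi^*b$ and take degrees. The term
$\pi^*(\wh{\delta}^{\,k}b)$ contributes zero, by the case $k=0$, and
(\ref{moments}) yields
\[
\wh{\deg}\,(\wh{\al}^{2k}\,\pi^*b)
=2\nu_k\int_{M(\C)}\delta^{k-1}\wedge\omega(b)
=\nu_k\int_{P(\C)}\al^{2k-1}\wedge\pi^*\omega(b).
\qedhere
\]
\end{proof}

\subsection{Computing arithmetic intersections}
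\label{comp}
For a root $\be$ with reflection $s_\be$, let
$A_\be\subset\Q[\rX_n]$ be the subalgebra generated by the linear forms
fixed by $s_\be$. Every polynomial is uniquely a sum
$\sum_m\be^mf_m$ with $f_m\in A_\be$, and we define
\[
R_\be\Bigl(\sum_m\be^mf_m\Bigr)=\sum_{k\geq1}\nu_k\,\be^{2k-1}f_{2k}.
\]
Clearly $R_{-\be}=-R_\be$, and $wR_\be w^{-1}=R_{w\be}$ for
$w\in W_n$.

\begin{thm}
\label{numbers}
If $f\in\Q[\rX_n]$ is homogeneous of degree $n^2+1$, then
\begin{equation}
\label{formula}
\wh{\deg}\,f(\wh{x})=\sum_{\be>0}\int R_\be f.
\end{equation}
In particular,
$\wh{\deg}(\wh{x}_1^{k_1}\cdots\wh{x}_n^{k_n})\in\Q$ whenever
$k_1+\cdots+k_n=n^2+1$.
\end{thm}
\begin{proof}
Denote the left and right hand sides of (\ref{formula}) by $D(f)$ and
$F(f)$. Fix $i$ with $0\leq i<n$, and let $M$ be the scheme of
isotropic flags in which the subspace of dimension $n-i$ is omitted.
Then $\X$ is the bundle of lines in $V=E_{n-i+1}/E_{n-i-1}$ over $M$,
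with $\ov{S}=\ov{L}_{i+1}$. We have $\ov{Q}=\ov{L}_i$ if $i>0$, while
for $i=0$ the symplectic form identifies $\ov{Q}$ isometrically with
the dual of $\ov{L}_1$. In both cases $\wh{\al}=\be_i(\wh{x})$.

The algebra $A_{\be_i}$ is generated by the $\x_j$ with $j\neq i,i+1$,
together with $\x_i+\x_{i+1}$ if $i>0$. The corresponding hermitian
line bundles $\ov{L}_j$ and $\det\ov{V}$ are defined on $M$, so
$g(\wh{x})$ is a pullback from $M$ for every $g\in A_{\be_i}$. Applying
Proposition \ref{p1} to the terms of
$f+s_if=2\sum_k\be_i^{2k}f_{2k}$, we find
\begin{equation}
\label{reflect}
D(f)+D(s_if)=2\int R_{\be_i}f.
\end{equation}

We also have the familiar rule $\int s_ig=-\int g$ for $g$ of degree
$N$. (Indeed, by (\ref{square}) the rational cohomology class of
$g+s_ig$ comes from $M(\C)$, which has dimension $N-1$.) Since $s_i$
negates $\be_i$ and permutes the other positive roots,
\[
F(s_if)=\sum_{\be>0}\int s_iR_{s_i\be}f
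=-\sum_{\be>0}\int R_{s_i\be}f=-F(f)+2\int R_{\be_i}f.
\]
Comparing with (\ref{reflect}), we see that $G=D-F$ satisfies
$G(s_if)=-G(f)$ for all $i$ and $f$. Hence $G(wf)=\det(w)\,G(f)$ for
all $w\in W_n$. For $w=-1$ this reads
\[
(-1)^{n^2+1}G(f)=(-1)^nG(f),
\]
and so $G=0$.
\end{proof}

\subsection{Arithmetic Schubert calculus}
\label{asc}
We first say what it means for an invariant form to have rational
coefficients; compare \cite[\S 5]{T2}. Write $\X(\C)=\Sp(2n)/T$, with
$T$ the diagonal torus, and let $\theta=g^{-1}dg$ be the Maurer-Cartan
matrix of $\Sp(2n)$. The linear relations among its entries are
generated by those of the form
$\theta_{jk}=\pm\theta_{2n+1-k,2n+1-j}$; we keep one entry from each
such pair. The invariant $(p,p)$-forms on $\X(\C)$ then have a finite
basis, consisting of the $T$-invariant wedge products of $p$ entries
below the diagonal and $p$ entries above it, each multiplied by
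$(2\pi i)^{-p}$. Call an invariant form {\em rational} if its
coordinates in this basis are rational.

Put $\wh{\CS}_w=\CS_w(\wh{x})$, and
$\wt{\CS}_{\la,\om}=\CS_{\la,\om}(\wh{x})$ for $\la\in\G_n\ssm\D_n$. By
(\ref{borel}) and (\ref{exact}), for $1\leq r\leq n$ there is a unique
class $\eta_r\in\wt{A}(\X_\R)$, of type $(2r-1,2r-1)$, with
\begin{equation}
\label{etadef}
e_r(\wh{x}_1^2,\ldots,\wh{x}_n^2)=a(\eta_r).
\end{equation}

\begin{thm}
\label{calculus}
{\em (a)} Each element of $\wh{\CH}(\X)$ has a unique expression
$\sum_{w\in W_n}m_w\wh{\CS}_w+a(\eta)$ with $m_w\in\Z$ and
$\eta\in\wt{A}(\X_\R)$. With the integers of {\em (\ref{struct})}, the
product is given by
\begin{gather*}
\wh{\CS}_u\cdot\wh{\CS}_v=\sum_{w\in W_n}c_{uv}^w\,\wh{\CS}_w+
\sum_{\la\in\G_n\ssm\D_n,\ \om\in S_n}
c_{uv}^{\la\om}\,\wt{\CS}_{\la,\om},\\
\wh{\CS}_u\cdot a(\eta)=a(\CS_u(x)\wedge\eta),\qquad
a(\eta)\cdot a(\eta')=a(dd^c\eta\wedge\eta').
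\end{gather*}
If $\la=\ov{\la}\cup(r,r)$, then
$\wt{\CS}_{\la,\om}=a(\CS_{\ov{\la},\om}(x)\wedge\eta_r)$.

\smallskip
\noindent
{\em (b)} Modulo $\mathrm{Im}\,\partial+\mathrm{Im}\,\dbar$, the class
$\eta_r$ is the only solution $\eta$ of type $(2r-1,2r-1)$ of the
equations
\begin{equation}
\label{system}
dd^c\eta=e_r(x_1^2,\ldots,x_n^2),\qquad
\int_{\X(\C)}\CS_w(x)\wedge\eta=
2\sum_{\be>0}\int R_\be\bigl(e_r(\rX_n^2)\,\CS_w\bigr),
\end{equation}
where $w$ runs over the elements of length $N+1-2r$. It is represented
by a rational invariant form, which is found by solving
{\em (\ref{system})} as a finite linear system over $\Q$.
\end{thm}
\begin{proof}
(a) By Theorem \ref{basis}, the map $\sigma_w\mapsto\wh{\CS}_w$ splits
(\ref{exact}). The formulas follow from (\ref{module}) and from
(\ref{struct}) and (\ref{factor}) evaluated at $\wh{x}$.

(b) Applying $\omega$ to (\ref{etadef}) shows that $\eta_r$ satisfies
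the first equation. Multiplying (\ref{etadef}) by $\wh{\CS}_w$ and
using Theorem \ref{numbers} gives the others. The difference of two
complex solutions is killed by $dd^c$. By the $\partial\dbar$-lemma on
the K\"ahler manifold $\X(\C)$, it is congruent modulo
$\mathrm{Im}\,\partial+\mathrm{Im}\,\dbar$ to a closed form. This form
is orthogonal to all Schubert classes of complementary degree, and so
is exact by Poincar\'e duality. This proves uniqueness.

The $x_i$ are invariant, so averaging a solution over $\Sp(2n)$
produces an invariant solution. We claim that the system
(\ref{system}) for an invariant form has rational coefficients in the
above basis. The identity $d\theta=-\theta\wedge\theta$ shows that
$dd^c$ preserves rational forms. The $j$-th column of $g$ is a unit
frame for $E_j/E_{j-1}$ with connection form $\theta_{jj}$, so the
Chern form $\frac{i}{2\pi}d\theta_{jj}$ is rational. Hence so is every
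integer polynomial in the $x_i$. Finally, the rational forms of top
degree make up a line over $\Q$, which contains a form of integral
one, namely $\CS_{w_0}(x)$ for the longest element $w_0$ of $W_n$.
Their integrals are therefore rational, and the claim follows. A
rational linear system with a complex solution has a rational
solution, and by uniqueness the latter represents $\eta_r$.
\end{proof}

For any $h=\sum_re_r(\rX_n^2)f_r$ in $I_n$, we conclude that
\[
h(\wh{x})=a\Bigl(\sum_r f_r(x)\wedge\eta_r\Bigr)
\]
is the class of an effectively computable rational invariant form.
Since $a$ is injective, $\eta_r$ coincides with the class denoted
$(-1)^r\,\wt{c}_{2r}(\ov{\mathcal E},\ov{\mathcal E}{}^*)$ in
\cite[\S 4.3]{T3}. The correction terms are thus the same as in that
paper, where a representative is obtained by expanding Bott-Chern
forms in curvature matrices instead of by solving (\ref{system}).

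\subsection{An example: $\Sp_4/B$}
Let $n=2$. Then $\int\x_1\x_2^3=1$ and $\int\x_1^3\x_2=-1$, and the
other monomials of degree four have integral zero. If $g$ is a linear
form fixed by $s_\be$ and $c\in\Q$, then
\[
R_\be\bigl((g+c\be)^5\bigr)=10\,c^2g^3\be+\tfrac{20}{3}\,c^4g\be^3.
\]
The height of $\X$ in its pluri-Pl\"ucker embedding is the degree of
$(\wh{x}_1+2\wh{x}_2)^5$. Taking the roots in the order $2\x_1$,
$2\x_2$, $\x_2-\x_1$, $\x_2+\x_1$, we find from (\ref{formula}) that it
equals
\[
\frac{100}{3}+\frac{100}{3}+\frac{125}{4}+\frac{225}{4}=\frac{925}{6}.
\]
Likewise, the degrees of $\wh{x}_1^{5-k}\wh{x}_2^k$ for
$k=0,\ldots,5$ are
\[
\frac56,\quad-\frac23,\quad-\frac43,\quad\frac12,\quad
\frac{13}{6},\quad0.
\]
All of these values agree with the computation in \cite[\S 4.7]{T3}.

\end{document}
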